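\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\fo}{\mathring{f}}
\newcommand{\supp}{\mathrm{supp}\,}

\begin{document}

\title{Strong Lagrangian solutions of the spherically symmetric
  (relativistic) Vlasov-Poisson system via the Picard-Lindel\"of theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of K\"orner and Rein on the
  non-relativistic and relativistic Vlasov-Poisson system with bounded,
  compactly supported, spherically symmetric data which may be discontinuous.
  Replacing the enclosed mass by a Lipschitz envelope turns the system into an
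  ordinary differential equation with a globally Lipschitz right hand side.
  The replacement has no effect as long as the velocities stay below a
  threshold of our choice. Existence, uniqueness, and the continuation
  criterion then all follow from the Picard-Lindel\"of theorem. In the
  non-relativistic case a large threshold is never reached.
\end{abstract}

\section{Introduction}

Self-gravitating, collisionless matter with phase space density
$f=f(t,x,v)\geq 0$, where $x,v\in\R^3$, is governed by the Vlasov-Poisson
system
\begin{gather}
  \partial_t f+\hat v\cdot\partial_x f-\partial_x U\cdot\partial_v f=0,
  \label{vlasov}\\
  \Delta U=4\pi\rho,\qquad \lim_{|x|\to\infty}U(t,x)=0,\qquad
  \rho(t,x)=\int f(t,x,v)\,dv. \label{poisson}
\end{gather}
Here $\hat v=\nabla\kappa(v)$, and the kinetic energy of a particle is
$\kappa(v)=\frac12|v|^2$ in the non-relativistic case and
$\kappa(v)=\sqrt{1+|v|^2}$ in the relativistic one. In both cases the map
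$v\mapsto\hat v$ has Lipschitz constant $1$. We call $f(t)=f(t,\cdot)$
{\em spherically symmetric} if it is invariant under $(x,v)\mapsto(Ox,Ov)$
for every $O\in\mathrm{SO}(3)$.

Steady states of these systems can be discontinuous, for example
indicator functions of a region in phase space. To study their stability one
needs solutions for equally rough data which are transported by an everywhere
defined flow and obey the usual conservation laws. K\"orner and Rein \cite{KR}
named these {\em strong Lagrangian solutions} and constructed them under the
assumption of spherical symmetry. The purpose of this note is to give a simpler
proof of their theorem.

We briefly review the surrounding theory; see also \cite{Rein07}. Smooth
solutions of the non-relativistic system are global by the work of Batt
\cite{B} and Horst \cite{Ho} under symmetry assumptions, and by that of
Pfaffelmoser \cite{Pf} and Lions and Perthame \cite{LP} in general.
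Relativistic solutions can blow up \cite{GS}. For rough data without symmetry,
solutions transported by almost everywhere defined flows are studied in
\cite{ACF,BBC}. Loeper \cite{Lo} proved uniqueness when $\rho$ is bounded, and
\cite{CISS} treats certain unbounded densities as well as the relativistic
case. These results go far beyond our setting, but a bounded density yields in
general only a log-Lipschitz field. None of them is used below.

The proof in \cite{KR} runs an iteration on the fields. It verifies that each
iterate is continuous in $t$ and Lipschitz in $x$, derives uniform bounds,
proves convergence, identifies the limit, and restarts the scheme to
obtain the continuation criterion. We replace these steps by one observation.
If $m(r)$ is the mass within radius $r$, then the modified field
\begin{equation}\label{idea}
  \frac{x}{|x|^3}\,\inf_{s\geq 0}\Big[m(s)+A\,(|x|^3-s^3)_+\Big]
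\end{equation}
is a globally Lipschitz function of $x$ and of the particle positions, however
the particles are arranged. It equals the true field whenever $\rho$ is
radial and at most $3A/4\pi$. The Lipschitz estimate thus requires no
information about the solution, and it remains only to solve an ordinary
differential equation and to check the size of the velocities.

Several ingredients are borrowed. Comparing two mass functions by shifting the
radius is the core of Step~3 in \cite[Sect.~3.2]{KR}, and the mollification in
Lemma~\ref{flow} is also used there. The infimum in \eqref{idea} is a one-sided
version of the classical Lipschitz envelope \cite{McS}, taken in the variable
$r^3$. Viewing the flow map as the solution of an equation in a Banach space is
the particle-trajectory method of fluid mechanics \cite[Ch.~4]{MB}; for the
Vlasov-Poisson system see \cite{He}, and for Vlasov equations with Lipschitz
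forces see \cite{Do}. The velocity estimate in Section~\ref{global} is due to
Horst \cite{Ho}, and we include its proof. What we add is the truncation
\eqref{idea} and the resulting reduction.

Section~\ref{results} contains the precise statement and Section~\ref{proofs}
its proof.

\section{Main results}\label{results}

We write $z=(x,v)$, and $\supp g$ is the closure of $\{g\neq0\}$. Measurable
means Borel measurable; for Lebesgue measurable data see
Section~\ref{further}~(c). A field $F\colon[0,T[\times\R^3\to\R^3$ is called
{\em admissible} if it is continuous and, on each compact time interval,
Lipschitz in $x$ with a constant independent of $t$. Its
{\em characteristics} are the solutions of
\begin{equation}\label{chars}
  \dot x=\hat v,\qquad \dot v=-F(t,x).
\end{equation}
The following solution concept is that of \cite{KR}.

\begin{definition}
  Let $0<T\leq\infty$. A measurable function $f\colon[0,T[\times\R^6\to\R$ is
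  a {\em strong Lagrangian solution} of \eqref{vlasov}, \eqref{poisson} if
  \begin{itemize}
  \item[(i)] the integrals
    \[
    \rho_f(t,x):=\int f(t,x,v)\,dv,\qquad
    F_f(t,x):=\int\frac{x-y}{|x-y|^3}\,\rho_f(t,y)\,dy
    \]
    exist for all $(t,x)$, and the field $F_f$ is admissible;
  \item[(ii)] $f$ is constant along every characteristic of $F_f$.
  \end{itemize}
\end{definition}

For $g\geq0$ measurable, bounded, and of compact support, the energy and the
Casimir functionals are
\[
\mathcal H(g):=\int\kappa(v)\,g(z)\,dz
-\frac12\iint\frac{g(z)\,g(z')}{|x-x'|}\,dz\,dz',\qquad
\mathcal C(g):=\int\Phi(g(z))\,dz,
\]
where $\Phi\in C(\R)$ and $\Phi(0)=0$.

\begin{theorem}[K\"orner and Rein]\label{main}
  Suppose that $\fo\colon\R^6\to[0,\infty[$ is measurable, bounded, of compact
  support, and spherically symmetric. In both the non-relativistic and the
  relativistic case the following holds.
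  \begin{itemize}
  \item[(a)] There is a spherically symmetric, strong Lagrangian solution
    $f\geq0$ with $f(0)=\fo$ on an interval $[0,T[$, $T>0$, such that every
    spherically symmetric, strong Lagrangian solution with these data is a
    restriction of $f$.
  \item[(b)] If
    $P^\ast:=\sup\{|v|\mid (x,v)\in\supp f(t),\ 0\leq t<T\}$ is finite, then
    $T=\infty$. In the non-relativistic case $T=\infty$ always.
  \item[(c)] For $0\leq t<T$ and every Casimir functional,
    $\mathcal H(f(t))=\mathcal H(\fo)$ and $\mathcal C(f(t))=\mathcal C(\fo)$.
  \end{itemize}
\end{theorem}

\section{Proofs}\label{proofs}

We may assume that $S:=\supp\fo$ is not empty, since otherwise $f=0$ is the
only solution. Let $\mu$ be the measure $\fo(z)\,dz$ on $S$, and put
\[
M:=\mu(S),\qquad c:=\Big(\frac{4\pi}{3}\Big)^2\sup\fo,\qquad
\mathring P:=\max_{(x,v)\in S}|v|.
\]
By $\mathcal B$ we denote the Banach space $C(S;\R^3)$ with the norm
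$\|\xi\|:=\max_S|\xi|$.

\subsection{The characteristic flow and the Vlasov equation}

For an admissible field $F$ let $Z(t,z)=(X,V)(t,z)$ solve \eqref{chars} with
$Z(0,z)=z$. By standard ODE theory $Z$ is continuous on $[0,T[\times\R^6$, and
$Z(t)=Z(t,\cdot)$ is a homeomorphism of $\R^6$ whose inverse is continuous in
$(t,z)$. Hence
\begin{equation}\label{fdef}
  f(t):=\fo\circ Z(t)^{-1}
\end{equation}
defines the only function which is constant along the characteristics and
equals $\fo$ at $t=0$. It is measurable, and $\supp f(t)=Z(t,S)$. If $F$ is
spherically symmetric, i.e., $F(t,Ox)=OF(t,x)$ for $O\in\mathrm{SO}(3)$, then
rotations map characteristics to characteristics, and $f(t)$ is spherically
symmetric.

\begin{lemma}\label{flow}
  The map $Z(t)$ preserves Lebesgue measure. In particular, for measurable
  $\phi$ which is non-negative or for which one side exists,
  \begin{equation}\label{push}
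    \int\phi(z)\,f(t,z)\,dz=\int\phi(Z(t,z))\,d\mu(z).
  \end{equation}
\end{lemma}

\begin{proof}
  Mollify $F$ in $x$. The resulting vector fields $(\hat v,-F_\epsilon)$ are
  smooth in $z$ and divergence free, so their flows $Z_\epsilon$ preserve
  measure by Liouville's theorem. Since $F_\epsilon\to F$ uniformly on
  $[0,t]\times\R^3$, Gronwall's lemma gives $Z_\epsilon(t)\to Z(t)$ uniformly
  on $\R^6$. For $\phi\in C_c(\R^6)$ the functions $\phi\circ Z_\epsilon(t)$
  therefore converge uniformly and vanish outside a fixed compact set, whence
  $\int\phi\circ Z(t)\,dz=\int\phi\,dz$.
\end{proof}

\subsection{The truncated field}

Fix a velocity threshold $P>\mathring P$ and let $A:=cP^3$. We think of
$\xi\in\mathcal B$ as assigning the position $\xi(z)$ to the particle with
label $z$. For $r\geq0$ define
\[
m_\xi(r):=\mu\big(\{|\xi|<r\}\big),\qquad
m^P_\xi(r):=\inf_{s\geq0}\Big[m_\xi(s)+A\,(r^3-s^3)_+\Big],
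\]
and let
\[
\mathcal F_P[\xi](x):=m^P_\xi(|x|)\,\frac{x}{|x|^3}\quad (x\neq0),\qquad
\mathcal F_P[\xi](0):=0.
\]
The choices $s=0$ and $s=r$ show that
\begin{equation}\label{size}
  0\leq m^P_\xi(r)\leq\min\{Ar^3,M\}.
\end{equation}

\begin{lemma}\label{lip}
  For all $\xi,\xi'\in\mathcal B$ and $x,y\in\R^3$,
  \[
  \big|\mathcal F_P[\xi](x)-\mathcal F_P[\xi'](y)\big|
  \leq 4A\,|x-y|+3A\,\|\xi-\xi'\|.
  \]
\end{lemma}

\begin{proof}
  Let $d:=\|\xi-\xi'\|$. Then $m_{\xi'}((s-d)_+)\leq m_\xi(s)$, and the function
  $s\mapsto(r^3-s^3)_+$ has Lipschitz constant $3r^2$ on $[0,\infty[$.
  Testing the infimum for $\xi'$ with $(s-d)_+$ gives
  \[
  m^P_{\xi'}(r)\leq m_\xi(s)+A\,(r^3-s^3)_++3Ar^2d,\qquad s\geq0.
  \]
  We take the infimum over $s$ and then exchange $\xi$ and $\xi'$ to find that
  $|\mathcal F_P[\xi]-\mathcal F_P[\xi']|\leq3Ad$.

  It remains to treat the case $\xi'=\xi$. Write $m:=m^P_\xi$ and let
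  $0<q:=|y|\leq r:=|x|$; the case $y=0$ follows from \eqref{size}. We have
  $0\leq m(r)-m(q)\leq A(r^3-q^3)$, because each function under the infimum has
  this property. In the identity
  \[
  \mathcal F_P[\xi](x)-\mathcal F_P[\xi](y)
  =\frac{m(r)}{r^3}\,(x-y)
  +\left[\frac{m(r)-m(q)}{r^3}-\frac{m(q)}{q^3}\,\frac{r^3-q^3}{r^3}\right]y
  \]
  both terms in the square bracket therefore lie between $0$ and $3A(r-q)/r$.
  The right hand side thus has modulus at most $A|x-y|+3A(r-q)\leq4A|x-y|$.
\end{proof}

Next we show that below the threshold nothing is truncated. Here and below,
$X(t)$ and $V(t)$ are regarded as elements of $\mathcal B$ by restriction
to~$S$.

\begin{lemma}\label{exact}
  Let $Z$ be the flow of an admissible field, and let $f$ be given by
  \eqref{fdef}. If at some time $t$ the function $f(t)$ is spherically
  symmetric and $\|V(t)\|\leq P$, then $\rho_f(t)$ and $F_f(t)$ exist
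  everywhere, and
  \[
  F_f(t)=\mathcal F_P[X(t)].
  \]
\end{lemma}

\begin{proof}
  The density $\rho_f(t)$ is radial, compactly supported, and bounded by
  $\frac{4\pi}{3}P^3\sup\fo=3A/4\pi$. By \eqref{push},
  \[
  m(r):=m_{X(t)}(r)=\int_{|y|<r}\rho_f(t,y)\,dy.
  \]
  Hence $m(r)\leq m(s)+A(r^3-s^3)_+$ for all $s\geq0$, with equality for $s=r$.
  This means that $m^P_{X(t)}=m$. By Newton's shell theorem the field of the
  radial density $\rho_f(t)$ is $m(|x|)\,x/|x|^3$, and it vanishes at $x=0$.
\end{proof}

\subsection{Local existence}\label{local}

Consider in $\mathcal B\times\mathcal B$ the initial value problem
\begin{equation}\label{ode}
  \dot\xi=\hat\eta,\qquad \dot\eta=-\mathcal F_P[\xi]\circ\xi,\qquad
  (\xi,\eta)(0)=\mathrm{id}_S.
\end{equation}
By Lemma~\ref{lip} the right hand side is a globally Lipschitz map of
$\mathcal B\times\mathcal B$ into itself. The Picard-Lindel\"of theorem
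\cite[Thm.~7.3]{Br} states that an autonomous equation in a Banach space with
such a right hand side has, for given initial value, a unique $C^1$ solution on
$[0,\infty[$. Uniqueness also holds on each interval $[0,\tau]$ by Gronwall's
lemma. Denote the solution of \eqref{ode} by $(\xi_P,\eta_P)$, and let
\[
F_P(t,x):=\mathcal F_P[\xi_P(t)](x),\qquad
T_P:=\inf\{t\geq0\mid\|\eta_P(t)\|\geq P\}\in\,]0,\infty],
\]
where $\inf\emptyset=\infty$.

The field $F_P$ is spherically symmetric, and it is admissible by
Lemma~\ref{lip}. Let $Z_P$ be its flow and $f_P$ the spherically symmetric
function \eqref{fdef}. Evaluating \eqref{ode} at a point $z\in S$ gives the
characteristic system of $F_P$, so $Z_P(t)=(\xi_P,\eta_P)(t)$ on $S$.
For $t<T_P$, Lemma~\ref{exact} now yields $F_{f_P}(t)=F_P(t)$. Thus $f_P$ is a
strong Lagrangian solution on $[0,T_P[$ with $f_P(0)=\fo$.

\subsection{Uniqueness}

Let $f$ be a spherically symmetric, strong Lagrangian solution with $f(0)=\fo$
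whose interval of existence contains $[0,\tau]$, and let $Z$ be the flow of
$F_f$. Then \eqref{fdef} holds. Since $Z$ and $\partial_tZ$ are uniformly
continuous on $[0,\tau]\times S$, the curve $t\mapsto(X(t),V(t))$ is of class
$C^1$ in $\mathcal B\times\mathcal B$. For every
$P>\max_{[0,\tau]}\|V(t)\|$ it solves \eqref{ode} by Lemma~\ref{exact}, so it
equals $(\xi_P,\eta_P)$. Consequently $F_f=F_P$ and $f=f_P$ on $[0,\tau]$.

Any two such solutions therefore coincide on $[0,\tau]$ with one and the same
$f_P$, for $P$ large. The union of all of them is the maximal solution $f$ on
$[0,T[$, and part~(a) is proved.

\begin{remark}
  As in \cite{KR}, uniqueness refers to the class of spherically symmetric
  solutions. For uniqueness without symmetry see \cite{Lo,CISS}.
\end{remark}

\subsection{Continuation and global existence}\label{global}

For each $P>\mathring P$ we have $T\geq T_P$ and $f=f_P$ on $[0,T_P[$. In
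particular $\|\eta_P(t)\|\leq P^\ast$ for $t<T_P$. If $P^\ast$ is finite and
$P>P^\ast$, the continuity of $\eta_P$ forces $T_P=\infty$. This is the
continuation criterion.

Now consider the non-relativistic case, and let $K:=\max\{c,M\}$. By
\eqref{size}, for all $t\geq0$,
\[
|F_P(t,x)|\leq K\min\{P^3|x|,|x|^{-2}\}\leq g(|x|),\qquad
g(u):=K\min\{P^2,u^{-2}\},
\]
and $\int_\R g=4KP$. Fix $t\geq0$ and $z\in S$. Choose a unit vector $e$ with
$e\cdot V_P(t,z)=|V_P(t,z)|$ and put $u(s):=e\cdot X_P(s,z)$. Since
$|u|\leq|X_P|$, we have $\ddot u\leq g(u)$. Let $t_0\in[0,t]$ be minimal such
that $\dot u\geq0$ on $[t_0,t]$. Then $t_0=0$ or $\dot u(t_0)=0$, and in either
case
\[
|V_P(t,z)|^2=\dot u(t_0)^2+2\int_{t_0}^t\dot u\,\ddot u\,ds
\leq\mathring P^2+2\int_{t_0}^t g(u)\,\dot u\,ds
\leq\mathring P^2+8KP.
\]
For $P>\mathring P+8K$ the right hand side is less than $P^2$. Hence
$T_P=\infty$, and part~(b) is proved.

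\subsection{Conservation laws}

The Casimir functionals are conserved by \eqref{fdef} and Lemma~\ref{flow}.
For the energy let $k_\epsilon(x):=(|x|^2+\epsilon^2)^{-1/2}$ and
\[
H_\epsilon(t):=\int\kappa(V(t,z))\,d\mu(z)
-\frac12\iint k_\epsilon\big(X(t,z)-X(t,z')\big)\,d\mu(z)\,d\mu(z').
\]
By \eqref{push} and monotone convergence,
$H_\epsilon(t)\to\mathcal H(f(t))$ as $\epsilon\searrow0$. For $\epsilon>0$ we
may differentiate under the integrals. Using \eqref{push}, the oddness of
$\nabla k_\epsilon$, and $F_f=-\nabla k_0\ast\rho_f$, we obtain
\[
\dot H_\epsilon(t)=\int\hat V(t,z)\cdot
\big[(\nabla k_0-\nabla k_\epsilon)\ast\rho_f(t)\big](X(t,z))\,d\mu(z).
\]
The function $\nabla k_0-\nabla k_1$ is $O(|x|^{-2})$ at the origin and
$O(|x|^{-4})$ at infinity. By scaling,
$\|\nabla k_0-\nabla k_\epsilon\|_{L^1}
=\epsilon\,\|\nabla k_0-\nabla k_1\|_{L^1}\to0$.
On compact time intervals $\|V(t)\|$ and $\rho_f$ are bounded, so
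$\dot H_\epsilon\to0$ uniformly there. Hence
$\mathcal H(f(t))=\mathcal H(\fo)$, which finishes the proof of
Theorem~\ref{main}. \qed

\subsection{Further solution properties and remarks}\label{further}

\begin{itemize}
\item[(a)] In the non-relativistic case, Section~\ref{global} gives the
  explicit bound $|v|\leq\mathring P+8K$ on $\supp f(t)$ for all $t\geq0$.
\item[(b)] Spherical symmetry matters only for Lemma~\ref{exact}, where it
  identifies the field with the one given by the enclosed mass. The sign of
  the force plays no role, so the proof also covers the repulsive case, with
  the sign of the potential energy reversed.
\item[(c)] If $\fo$ is only Lebesgue measurable, then already at $t=0$ the
  integral defining $\rho_f(t,x)$ may exist only for almost every $x$. With
  this reading of the definition the proof applies unchanged, because by
  Lemma~\ref{flow} the flow preserves null sets and hence Lebesgue
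  measurability.
\end{itemize}

\end{document}
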